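\documentclass{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Cv}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
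\newcommand{\E}{\mathsf{E}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Sf}{\mathsf{S}}
\newcommand{\Hh}{\mathsf{H}}
\newcommand{\Dgn}{\mathsf{Dgn}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\can}{\mathcal{K}}

\begin{document}

\title{Nodal K3 fibrations and compact Poisson threefolds with finitely many zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bondal conjectured that on a Fano manifold, the locus where a Poisson structure has rank at most $2k$ has dimension at least $2k+1$. Beauville suggested that the Fano hypothesis can be dropped whenever this locus is nonempty. We show that the suggestion fails for compact complex manifolds, for every $k$ and in the least possible dimension. The main step is to construct compact Poisson threefolds with exactly $n$ zeros, all nondegenerate, for every even $n>0$; odd values are impossible. For $n\ge 4$, the threefolds may be taken to be simply connected, with globally generated anticanonical bundle and no holomorphic forms of positive degree. They are non-K\"ahler Lefschetz fibrations of K3 surfaces, whose periods are written down using Kleinian groups generated by involutions.
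\end{abstract}

\tableofcontents

\section{Introduction}

Holomorphic Poisson structures on compact manifolds tend to degenerate along surprisingly large subvarieties. Let $\pi$ be a Poisson structure on a compact complex manifold $\X$, and for $0\le 2k<\dim\X$, let $\Dgn_{2k}(\pi)$ be the locus where its rank is at most $2k$. In 1993, Bondal~\cite{Bondal1993} conjectured that
\begin{align}
\dim \Dgn_{2k}(\pi)\ge 2k+1 \label{eqn:bound}
\end{align}
whenever $\X$ is Fano. This has been proved for threefolds~\cite{Polishchuk1997}, fourfolds~\cite{Gualtieri2013} and, recently, fivefolds~\cite{DPPT2026}; see also \cite{Aza2026} for a partial result in all dimensions.

Beauville~\cite{Beauville2011} remarked that the Fano condition is probably much too strong, and proposed as an optimistic conjecture that the bound holds as soon as the rank $2k$ is attained. For $k=0$, this says that a Poisson structure with a zero must vanish along a curve. There is no local reason for such a statement, since the linear Poisson structure on $\mathfrak{sl}_2(\CC)^\vee$ vanishes only at the origin. The question is whether compactness forces further zeros to appear. Druel showed that it does for projective threefolds:

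\begin{theorem}[\cite{Druel1999}]\label{thm:druel}
If a Poisson structure on a smooth complex projective threefold has only finitely many zeros, then it has none.
\end{theorem}

To our knowledge, no compact complex manifold of positive dimension, K\"ahler or otherwise, was known to carry a Poisson structure whose zero set is finite and nonempty. In this paper we construct such manifolds, and determine exactly how many nondegenerate zeros can occur in dimension three.

In Section~\ref{sec:basic}, we reduce the problem to finding a Lefschetz fibration of K3 surfaces with trivial relative canonical bundle. In Section~\ref{sec:local}, we explain how to recover such a fibration from its periods near a single fibre, smooth or nodal. These local models are assembled in Section~\ref{sec:global}, where Theorem~\ref{thm:global} converts a suitable equivariant period map into a compact Poisson threefold. Finally, in Section~\ref{sec:kleinian}, we write down the period maps and obtain our main result:

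\begin{theorem}\label{thm:main}
Let $n$ be a positive integer. There exists a compact connected complex threefold $\X$ with a Poisson structure having exactly $n$ zeros, all of them nondegenerate, if and only if $n$ is even. For even $n\ge 4$, we may arrange in addition that
\begin{itemize}[noitemsep,topsep=4pt]
\item $\X$ is simply connected,
\item the anticanonical bundle of $\X$ is nontrivial and globally generated, and
\item $\Hh^0(\X,\Omega^p_\X)=0$ for all $p>0$.
\end{itemize}
\end{theorem}

Taking the product with $k$ K3 surfaces, equipped with their symplectic structures, we deduce the

\begin{corollary}\label{cor:main}
For every $k\ge0$, there is a simply connected compact complex Poisson manifold of dimension $2k+3$ whose minimal rank is $2k$, and for which $\Dgn_{2k}(\pi)$ has pure dimension $2k$. Thus Beauville's conjecture is false for compact complex manifolds.
\end{corollary}

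\begin{remark}
The dimension $2k+3$ cannot be lowered. Indeed, $\Dgn_{2k}(\pi)$ is the whole manifold in dimension $2k+1$, and is the zero locus of the anticanonical section $\pi^{k+1}$ in dimension $2k+2$. \qed
\end{remark}

The idea of the construction is the following. In a K\"ahler family of K3 surfaces with varying periods, the Hodge bundle has positive degree, whereas in a twistor family its degree is negative. We need it to be trivial. We therefore split off a sublattice of signature $(1,2)$ from the K3 lattice, and look for periods of the form
\[
\sigma(z)=\sigma_0+u(z),
\]
where $u(z)$ is a null vector in the complexified sublattice and $\sigma_0$ is a constant orthogonal to it. If $\sigma_0$ is large, the Hodge--Riemann inequality holds regardless of $u$. Reflections of the sublattice act on its null lines by M\"obius involutions, and an equivariant map $u$ is obtained from a holomorphic one-form on a curve uniformized by the resulting Kleinian group. The fixed points of the involutions produce the nodal fibres, and hence the zeros.

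Several ingredients have a long history. The passage from periods and K\"ahler classes to families is due to Burns and Rapoport~\cite{Burns1975}, and our treatment of the nodal fibres rests on their use of Atiyah's flop~\cite{Atiyah1958}. Smooth non-K\"ahler families of K3 surfaces over $\PP^1$ are studied by Greb and Schwald~\cite{Greb2023}. In the $C^\infty$ category, Mart\'inez Torres~\cite{MartinezTorres2014} used an equivariant map to the K3 period domain to construct a compact regular Poisson manifold. The Kleinian groups that we use are extensions of the hyperelliptic Schottky groups of~\cite{Keen1980}, with handles added when necessary.

We emphasize that our manifolds are not K\"ahler; see Remark~\ref{rem:nonkahler}. Thus we do not settle Bondal's conjecture, nor Beauville's conjecture for K\"ahler manifolds, which are the main concern of~\cite{Beauville2011}. The examples show that a proof of \eqref{eqn:bound} cannot rest on compactness alone, even when it is supplemented by the three consequences of the Fano condition's usual setting listed in Theorem~\ref{thm:main}.

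\section{Basic definitions and examples}
\label{sec:basic}

\subsection{Isolated zeros of Poisson structures}

A \defn{Poisson structure} on a complex manifold $\X$ is a holomorphic section $\pi$ of $\wedge^2\sT_\X$ whose Schouten bracket $[\pi,\pi]$ vanishes. If $\X$ is a threefold, then $\wedge^2\sT_\X$ has rank three, and we call a zero of $\pi$ \defn{nondegenerate} if $\pi$ meets the zero section transversally there. The number of zeros is subject to a topological constraint:

\begin{lemma}\label{lem:parity}
If a Poisson structure on a compact complex threefold $\X$ has finitely many zeros, then their number, counted with multiplicities, is even.
\end{lemma}

\begin{proof}
The number in question is $c_3(\wedge^2\sT_\X)=c_1c_2-c_3$, where $c_i=c_i(\X)$. We have $c_1c_2=24\chi(\sO_\X)$ by Riemann--Roch. Meanwhile, $c_3$ is the Euler characteristic of a closed oriented six-manifold. It is even by Poincar\'e duality, since the intersection form in degree three is skew-symmetric.
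\end{proof}

Let $f:\X\to\B$ be a proper holomorphic map from a complex threefold to a Riemann surface. We say that $f$ is a \defn{Lefschetz fibration} if all of its critical points are nondegenerate. A \defn{fibrewise symplectic form} is a nowhere vanishing holomorphic section of $\Omega^2_{\X/\B}$ on the complement of the critical points.

\begin{lemma}\label{lem:poisson}
The inverse of a fibrewise symplectic form on a Lefschetz fibration $f:\X\to\B$ extends to a Poisson structure on $\X$. Its zeros are exactly the critical points of $f$, and they are nondegenerate.
\end{lemma}

\begin{proof}
Away from the critical points, the inverse is a nonvanishing bivector $\pi$ tangent to the fibres. Then $[\pi,\pi]$ is a trivector tangent to the two-dimensional fibres, so it vanishes. Near a critical point, choose coordinates in which $f=x^2+y^2+z^2$. On a punctured ball, we have
\[
\pi=h\cdot(x\,\partial_y\wedge\partial_z+y\,\partial_z\wedge\partial_x+z\,\partial_x\wedge\partial_y)
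\]
for a nowhere vanishing holomorphic function $h$. By Hartogs' theorem, both $h$ and $h^{-1}$ extend over the origin, and the lemma follows.
\end{proof}

Notice that the linearization at each of these zeros is the Poisson structure of $\mathfrak{sl}_2(\CC)^\vee$. Notice also that a fibrewise symplectic form is the same thing as a trivialization of the relative canonical bundle $\can_{\X/\B}=\can_\X\otimes f^*\can_\B^\vee$, again by Hartogs' theorem.

\begin{example}
For a Lefschetz pencil of quartic surfaces, we have $\can_{\X/\PP^1}\cong f^*\sO(1)$, so there is no nonzero bivector tangent to the fibres. For the twistor family of a K3 surface, we have $\can_{\X/\PP^1}\cong f^*\sO(-2)$. In this case such bivectors exist, but each of them vanishes along a whole fibre. \qed
\end{example}

\subsection{Periods of K3 surfaces}

Let $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}$ be the K3 lattice, which has signature $(3,19)$. A \defn{root} is a vector $\delta\in\Lambda$ with $(\delta,\delta)=-2$. It defines the reflection
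\[
r_\delta(x)=x+(x,\delta)\delta,
\]
and we denote by $\W$ the group generated by these reflections.

A \defn{period vector} is an element $\sigma\in\Lambda_\CC$ such that $(\sigma,\sigma)=0$ and $(\sigma,\bar\sigma)>0$. We do not identify $\sigma$ with its multiples. The space
\[
\Hh_\sigma=\{x\in\Lambda_\RR \mid (x,\sigma)=0\}
\]
has signature $(1,19)$. If $\kappa\in\Hh_\sigma$ has positive square, then $\mathrm{Re}\,\sigma$, $\mathrm{Im}\,\sigma$ and $\kappa$ span a positive definite three-plane $P(\sigma,\kappa)\subset\Lambda_\RR$. We call the pair $(\sigma,\kappa)$ \defn{regular} if no root is orthogonal to this plane.

A \defn{marked family} over a complex manifold $\M$ is a proper holomorphic submersion $\Y\to\M$ whose fibres are K3 surfaces, together with a locally constant choice of isometries $\Hh^2(\Y_b,\ZZ)\cong\Lambda$. By a \defn{period map} we mean a holomorphic map $\sigma:\M\to\Lambda_\CC$ whose values are period vectors. We say that the family \defn{has periods $\sigma$} if $\sigma(b)$ spans $\Hh^{2,0}(\Y_b)$ for every $b\in\M$. In this case there is a unique holomorphic section of $\Omega^2_{\Y/\M}$ whose class on $\Y_b$ is $\sigma(b)$, and it is nowhere zero.

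We will use the following standard results, for which we refer to \cite{Burns1975}, \cite[Chapter VIII]{BHPV2004} and \cite[Chapters 6--8]{Huybrechts2016}.

\begin{theorem}\label{thm:k3}
The following statements hold.
\begin{enumerate}[label=(\alph*),noitemsep]
\item\label{it:local} (Local Torelli) Given a period map $\sigma$ and a point $b\in\M$, every marked K3 surface with period $\sigma(b)$ extends to a marked family with periods $\sigma$ near $b$. For two such families, every isomorphism of the marked fibres over $b$ extends to an isomorphism of marked families near $b$.
\item\label{it:global} (Global Torelli and surjectivity) For every regular pair $(\sigma,\kappa)$, there is a marked K3 surface with period $\sigma$ on which $\kappa$ is a K\"ahler class. It is unique up to a unique isomorphism of marked surfaces.
\item\label{it:cone} The K\"ahler cone of a marked K3 surface with period $\sigma$ is a connected component of the set of $\kappa$ for which $(\sigma,\kappa)$ is regular.
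\item\label{it:open} In a marked family with periods $\sigma$, the union of the K\"ahler cones is open in the real vector bundle with fibres $\Hh_{\sigma(b)}$.
\end{enumerate}
\end{theorem}

\section{Local structure of K3 fibrations}
\label{sec:local}

Let $\M$ be a Riemann surface and let $\sigma$ be a period map on $\M$. A \defn{positive field} for $\sigma$ is a continuous map $\kappa:\M\to\Lambda_\RR$ such that $\kappa(b)\in\Hh_{\sigma(b)}$ and $(\kappa(b),\kappa(b))>0$ for all $b$. We do not ask for $\kappa$ to be locally constant, as it would be if it came from a K\"ahler class on the total space.

\subsection{Smooth fibres}

\begin{proposition}\label{prop:smooth}
Suppose that $(\sigma(b),\kappa(b))$ is regular for all $b\in\M$. Then there is a marked family $\Y\to\M$ with periods $\sigma$ such that $\kappa(b)$ is a K\"ahler class on $\Y_b$ for every $b$. It is unique up to a unique isomorphism.
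\end{proposition}

\begin{proof}
Such a family exists near each point by parts \ref{it:global}, \ref{it:local} and \ref{it:open} of Theorem~\ref{thm:k3}. Given two of them over the same open set, part \ref{it:global} provides a unique isomorphism between their marked fibres over each point. By part \ref{it:local}, any one of these isomorphisms extends holomorphically to the nearby fibres, where it must agree with the given ones. Hence the two families are uniquely isomorphic, and the local families glue. The result is Hausdorff and proper over $\M$, since the gluing takes place along full preimages of open subsets of $\M$.
\end{proof}

\begin{corollary}\label{cor:action}
In the situation of Proposition~\ref{prop:smooth}, suppose that a group $\Gamma$ acts holomorphically on $\M$, and that $\sigma$ and $\kappa$ are equivariant for a homomorphism $\rho:\Gamma\to\W$. Then the action lifts uniquely to $\Y$ in such a way that $\gamma:\Y_b\to\Y_{\gamma b}$ induces $\rho(\gamma)$ on $\Lambda$. The lifted action preserves the fibrewise symplectic form with classes $\sigma$.
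\end{corollary}

\begin{proof}
Apply the uniqueness statement to $\gamma^*\Y$, with its marking composed with $\rho(\gamma)^{-1}$. The form is preserved because $\rho(\gamma)\sigma(b)=\sigma(\gamma b)$, and a holomorphic two-form on a K3 surface is determined by its class.
\end{proof}

\subsection{Nodal fibres}

We now examine the quotient of such a family near a point where the group acts by a reflection. Let $\Delta$ be a disc centred at the origin with coordinate $s$. We write $\Delta^*=\Delta\setminus\{0\}$, and use $t=s^2$ as a coordinate on $\Delta/\pm$.

\begin{proposition}\label{prop:nodal}
Let $\delta$ be a root, let $\sigma$ be a period map on $\Delta$, and let $\kappa$ be a positive field for $\sigma$. Suppose that
\begin{enumerate}[noitemsep]
\item $\sigma(-s)=r_\delta\sigma(s)$ and $\kappa(-s)=r_\delta\kappa(s)$,
\item the function $(\sigma(s),\delta)$ has a simple zero at $s=0$, and
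\item the only roots orthogonal to $P(\sigma(0),\kappa(0))$ are $\pm\delta$.
\end{enumerate}
Then, after shrinking $\Delta$, the pair $(\sigma,\kappa)$ is regular over $\Delta^*$. The quotient of the corresponding family by the involution of Corollary~\ref{cor:action} extends to a Lefschetz fibration over $\Delta/\pm$ with exactly one critical point. The form with classes $\sigma$ descends and extends to a fibrewise symplectic form on this fibration.
\end{proposition}

The proof occupies the remainder of this section. We first fill in the family over $\Delta$, without regard to the involution.

\begin{lemma}\label{lem:fill}
After shrinking $\Delta$, the pair $(\sigma,\kappa)$ is regular over $\Delta^*$, and the corresponding marked family extends to a marked family $\Y\to\Delta$ with periods $\sigma$. The extension may be chosen so that its central fibre $\Sf$ contains a smooth rational curve $\Cv$ of class $\delta$, whose normal bundle in $\Y$ is $\sO(-1)^{\oplus2}$.
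\end{lemma}

\begin{proof}
The orthogonal complement of a positive three-plane in $\Lambda_\RR$ is negative definite. Hence, as the plane varies in a compact set, only finitely many roots are ever orthogonal to it. It follows that a root orthogonal to a plane sufficiently close to $P(\sigma(0),\kappa(0))$ must be $\pm\delta$.

Let $\delta_s$ be the orthogonal projection of $\delta$ to $\Hh_{\sigma(s)}$, so that $\delta_0=\delta$, and put
\[
\kappa_\tau(s)=\kappa(s)-\tau\delta_s .
\]
Choose $\epsilon>0$ and shrink $\Delta$ so that, for $0\le\tau\le\epsilon$ and $s\in\Delta$, the vector $\kappa_\tau(s)$ has positive square and no root other than $\pm\delta$ is orthogonal to $P(\sigma(s),\kappa_\tau(s))$. We may also assume that $(\sigma(s),\delta)\ne0$ for $s\neq0$. Since $(\kappa_\tau(0),\delta)=2\tau$, the pair $(\sigma(s),\kappa_\tau(s))$ is regular unless $s=\tau=0$.

Apply Proposition~\ref{prop:smooth} to $(\sigma,\kappa_\epsilon)$, obtaining a family $\Y\to\Delta$. By Theorem~\ref{thm:k3}\ref{it:cone}, the class $\kappa_\tau(s)$ is K\"ahler on $\Y_s$ whenever $(s,\tau)\ne(0,0)$. Thus $\Y|_{\Delta^*}$ is the family associated with $(\sigma,\kappa)$, and $\kappa(0)$ is a limit of K\"ahler classes on $\Sf=\Y_0$.

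By Riemann--Roch, one of the integral $(1,1)$-classes $\pm\delta$ is effective on $\Sf$. It must be $\delta$, because $(\kappa_\epsilon(0),\delta)>0$. Let $\Cv$ be an irreducible component of a divisor of class $\delta$. The class $\kappa(0)$ is nonnegative on curves and vanishes on $\delta$, so it vanishes on $\Cv$. By the Hodge index theorem and adjunction, $\Cv$ is a smooth rational curve of square $-2$. Its class is an effective root orthogonal to $P(\sigma(0),\kappa(0))$, and therefore equals $\delta$.

Finally, consider the sequence of normal bundles
\[
0\to\sN_{\Cv/\Sf}\to\sN_{\Cv/\Y}\to\sO_\Cv\to0,
\]
in which $\sN_{\Cv/\Sf}\cong\sO(-2)$. Its extension class is the image in $\Hh^1(\Cv,\sN_{\Cv/\Sf})$ of the Kodaira--Spencer class $\theta\in\Hh^1(\Sf,\sT_\Sf)$. Let $\omega$ be the two-form on $\Sf$ of class $\sigma(0)$. The formula for the derivative of the periods gives
\[
(\sigma'(0),\delta)=\pm\int_\Cv i_\theta\omega ,
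\]
and the right-hand side is a linear function of the extension class. Since the left-hand side is nonzero, the sequence does not split. Hence $\sN_{\Cv/\Y}\cong\sO(-1)^{\oplus2}$.
\end{proof}

We may therefore perform Atiyah's flop~\cite{Atiyah1958}. The blowup $\widetilde\Y$ of $\Y$ along $\Cv$ has exceptional divisor $\E\cong\PP^1\times\PP^1$, with normal bundle $\sO(-1,-1)$. Contracting the other ruling of $\E$ gives a manifold $\Y^+$ containing a curve $\Cv^+$. Contracting $\Cv\subset\Y$ or $\Cv^+\subset\Y^+$ gives one and the same normal space $\overline\Y$. It has an ordinary double point $p$, whose projectivized tangent cone is $\E$.

\begin{lemma}\label{lem:involution}
The involution of $\Y|_{\Delta^*}$ extends to a holomorphic involution of $\overline\Y$ that fixes the central fibre pointwise.
\end{lemma}

\begin{proof}
We first recall the effect of the flop on the marking, following~\cite{Burns1975}. The divisor of $s$ on $\widetilde\Y$ is $\widetilde\Sf+\E$, where the strict transform $\widetilde\Sf$ is isomorphic to $\Sf$. The curve $\widetilde\Sf\cap\E$ corresponds to the subbundle $\sO(-2)\subset\sO(-1)^{\oplus2}$, so it is the graph of an isomorphism $\Cv\to\Cv^+$. In particular, it contains no fibre of $\E\to\Cv^+$, which means that $ds$ does not vanish along $\Cv^+$. Thus $\Y^+\to\Delta$ is a smooth family, and $\widetilde\Sf$ identifies its central fibre with $\Sf$, taking $\Cv^+$ to $\Cv$.

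Give $\Y^+$ the marking that agrees with the marking of $\Y$ over $\Delta^*$. The correspondence $\widetilde\Y\subset\Y\times_\Delta\Y^+$ is the diagonal over $\Delta^*$, while over $0$ it is the sum of the diagonal and $\Cv\times\Cv$. Hence the two markings of $\Sf$ differ by $x\mapsto x+(x,\delta)\delta=r_\delta(x)$.

Now let $\Y'$ be the pullback of $\Y$ along $s\mapsto-s$, with its marking composed with $r_\delta$. Both $\Y'$ and $\Y^+$ have periods $\sigma$, and they have the same marked central fibre. By Theorem~\ref{thm:k3}\ref{it:local}, the identity of $\Sf$ extends to an isomorphism $\Y^+\to\Y'$, after shrinking $\Delta$. We obtain a biholomorphism $\Y^+\to\Y$ covering $s\mapsto-s$ and restricting to the identity on $\Sf$. Over $\Delta^*$ it induces $r_\delta$ on $\Lambda$, so it is the involution of Corollary~\ref{cor:action}. Since it takes $\Cv^+$ to $\Cv$, it descends to $\overline\Y$.
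\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nodal}]
Let $\iota$ be the involution of Lemma~\ref{lem:involution}. We claim that the proper map $\overline\Y/\iota\to\Delta/\pm$ is the required extension. The central fibre of $\overline\Y$ is reduced and pointwise fixed, so averaging a local function over $\iota$ does not change it modulo $s$.

At a point of the central fibre other than $p$, we may therefore choose coordinates $(x,y,s)$ with $x$ and $y$ invariant. Then $(x,y,t)$ are coordinates on the quotient, so that $t$ is a submersion there. The fibrewise form is $h(x,y,s)\,dx\wedge dy$ for a nowhere vanishing function $h$. Since the form is invariant, $h$ is even in $s$. Hence the form descends to a nowhere vanishing relative two-form on the quotient.

At $p$, the function $s$ vanishes to first order along $\E$, and its linear part cuts out the smooth conic $\widetilde\Sf\cap\E$. We may thus embed the germ $(\overline\Y,p)$ in $\CC^4$ using $s$ and three invariant functions $x,y,z$. The quadratic part of a defining equation $F$ is nondegenerate, and so is its restriction to the hyperplane $s=0$. The function $\iota^*F$ is a unit multiple of $F$ that agrees with $F$ on this hyperplane, so $F+\iota^*F$ is again a defining equation. We may therefore assume that $F=G(x,y,z,s^2)$. Its quadratic part is then
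\[
q(x,y,z)+cs^2,
\]
where $q$ is nondegenerate and $c\ne0$. The quotient is the hypersurface $G(x,y,z,t)=0$. It is smooth with coordinates $x,y,z$, and in these coordinates $t=-c^{-1}q(x,y,z)$ up to terms of order at least three. Thus $t$ has a nondegenerate critical point at the image of $p$, as required.
\end{proof}

\section{Poisson threefolds from equivariant periods}
\label{sec:global}

\subsection{The existence theorem}

The global input for our construction is summarized in the following

\begin{definition}\label{def:datum}
A \defn{period datum} consists of a connected Riemann surface $\M$; a group $\Gamma$ of automorphisms of $\M$ acting properly discontinuously with compact quotient; a homomorphism $\rho:\Gamma\to\W$; and a period map $\sigma$ on $\M$. These are required to satisfy the following conditions:
\begin{enumerate}[noitemsep]
\item $\sigma(\gamma b)=\rho(\gamma)\sigma(b)$ for all $\gamma\in\Gamma$ and $b\in\M$.
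\item Every nontrivial stabilizer $\Gamma_b$ has order two, and $\rho$ sends its generator to the reflection in a root $\delta_b$ such that $(\sigma,\delta_b)$ has a simple zero at $b$.
\item There is no root $\delta$ for which $(\sigma,\delta)$ vanishes identically.
\end{enumerate}
\end{definition}

The first condition is an equality of vectors, rather than of lines. This is what makes the relative canonical bundle trivial.

\begin{theorem}\label{thm:global}
Let $(\M,\Gamma,\rho,\sigma)$ be a period datum, and let $\B=\M/\Gamma$. Then there is a compact connected complex threefold $\X$ and a Lefschetz fibration $f:\X\to\B$, whose smooth fibres are K3 surfaces, carrying a fibrewise symplectic form with classes $\sigma$. The map $f$ has one critical point over each branch point of $\M\to\B$, and no others.
\end{theorem}

To apply the results of Section~\ref{sec:local}, we need a positive field in general position.

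\begin{lemma}\label{lem:generic}
There is a $\Gamma$-equivariant positive field $\kappa$ for $\sigma$ with the following property: if a root $\delta$ is orthogonal to $P(\sigma(b),\kappa(b))$, then $\Gamma_b$ is nontrivial and $\delta=\pm\delta_b$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the space of continuous equivariant sections of the bundle with fibres $\Hh_{\sigma(b)}$. It is a real Banach space for the supremum norm over a compact subset of $\M$ whose interior surjects onto $\B$. Summing the translates of a section supported near $b$, we see that evaluation at $b$ maps $\mathcal B$ onto the subspace of $\Gamma_b$-invariants in $\Hh_{\sigma(b)}$.

The positive fields form an open subset of $\mathcal B$, and we claim that it is nonempty. The space of positive three-planes in $\Lambda_\RR$ is contractible, so we may orient these planes continuously. The reflection in a root fixes some positive three-plane pointwise, and hence $\W$ preserves the orientations. Consider the vectors $\kappa\in\Hh_{\sigma(b)}$ of positive square for which $(\mathrm{Re}\,\sigma(b),\mathrm{Im}\,\sigma(b),\kappa)$ is an oriented basis. They form an open convex cone, and this family of cones is $\Gamma$-invariant. Using a partition of unity, choose a continuous compactly supported section that lies in these cones wherever it is nonzero, and is nonzero somewhere on every orbit. The sum of its translates is an equivariant positive field.

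By the third condition in Definition~\ref{def:datum}, there are only countably many pairs $(b,\delta)$ of a point and a root such that $(\sigma(b),\delta)=0$. For each of them, we have $\delta\in\Hh_{\sigma(b)}$, and we consider the continuous linear functional $\kappa\mapsto(\kappa(b),\delta)$ on $\mathcal B$. It is zero only if $\delta$ is orthogonal to all $\Gamma_b$-invariants in $\Hh_{\sigma(b)}$. Since the form on $\Hh_{\sigma(b)}$ is nondegenerate, this happens only if $\Gamma_b$ is nontrivial and $\delta=\pm\delta_b$. The remaining pairs define countably many closed hyperplanes in $\mathcal B$. By Baire's theorem, some positive field avoids them all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Choose $\kappa$ as in Lemma~\ref{lem:generic}, and let $\M^\circ\subset\M$ be the set of points with trivial stabilizer. By Proposition~\ref{prop:smooth} and Corollary~\ref{cor:action}, we obtain a family over $\M^\circ$ with an action of $\Gamma$ and an invariant fibrewise symplectic form. The action is free and properly discontinuous, so the quotient is a smooth family over $\B^\circ=\M^\circ/\Gamma$, with a fibrewise symplectic form.

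The set $\B\setminus\B^\circ$ of branch points is finite. Over each of them, choose a point $b\in\M$ and a coordinate $s$ centred at $b$ in which $\Gamma_b$ acts by $s\mapsto-s$. Then $\Delta/\pm$ is a neighbourhood of the branch point in $\B$, and the hypotheses of Proposition~\ref{prop:nodal} hold. Gluing in the resulting extensions, we obtain a Lefschetz fibration $\X\to\B$ with the stated properties. The manifold $\X$ is compact and connected because it is proper over $\B$ with connected fibres.
\end{proof}

\subsection{Basic properties of the threefolds}

\begin{proposition}\label{prop:properties}
In the situation of Theorem~\ref{thm:global}, suppose that $\B\cong\PP^1$ and that there is at least one branch point. Then $\X$ is simply connected, $\can_\X^\vee\cong f^*\sO_{\PP^1}(2)$, and $\Hh^0(\X,\Omega^p_\X)=0$ for all $p>0$.
\end{proposition}

\begin{proof}
The open set $f^{-1}(\B^\circ)$ is a fibre bundle over $\B^\circ$ with simply connected fibres, so its fundamental group is $\pi_1(\B^\circ)$. This group surjects onto $\pi_1(\X)$, and is generated by loops around the branch points. These loops become trivial in $\X$, because $f$ has a local section through any noncritical point of a singular fibre. Hence $\X$ is simply connected.

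The fibrewise symplectic form gives $\can_\X\cong f^*\can_{\PP^1}$, which proves the second statement and the vanishing for $p=3$. A holomorphic one-form restricts to zero on the K3 fibres, so over $\B^\circ$ it is pulled back from the base. Using local sections, we see that the form on the base extends to $\PP^1$, and hence it is zero.

Now let $\alpha$ be a holomorphic two-form. It is closed, since $\int_\X d\alpha\wedge d\bar\alpha=0$ by Stokes' theorem. Its class on the fibre over $b\in\M^\circ$ is therefore a constant element of $\Lambda_\CC$, and this element is proportional to $\sigma(b)$ for all $b$. But the line spanned by $\sigma(b)$ is not constant, by the second condition in Definition~\ref{def:datum}. Hence $\alpha$ restricts to zero on every smooth fibre. It then defines a one-form on that fibre with values in the trivial conormal bundle, which must also vanish. Thus $\alpha=0$.
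\end{proof}

\begin{remark}\label{rem:nonkahler}
On a compact K\"ahler Poisson manifold, the symplectic form of a compact leaf extends to a global holomorphic two-form~\cite[Lemma~2.1]{DPPT2022}. The last part of the proof therefore shows that $\X$ is not K\"ahler when there is a branch point, whatever the genus of $\B$. For $\B\cong\PP^1$, we can see the failure of Hodge symmetry directly. We have $c_1c_2=2\cdot24$, so that $\chi(\sO_\X)=2$ and $h^{0,2}(\X)>0$, whereas $h^{2,0}(\X)=0$. \qed
\end{remark}

\section{Kleinian groups and the construction of period data}
\label{sec:kleinian}

We now complete the proof of the result announced in the introduction:

\begin{maintheorem}
Let $n$ be a positive integer. There exists a compact connected complex threefold $\X$ with a Poisson structure having exactly $n$ zeros, all of them nondegenerate, if and only if $n$ is even. For even $n\ge 4$, we may arrange in addition that
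\begin{itemize}[noitemsep,topsep=4pt]
\item $\X$ is simply connected,
\item the anticanonical bundle of $\X$ is nontrivial and globally generated, and
\item $\Hh^0(\X,\Omega^p_\X)=0$ for all $p>0$.
\end{itemize}
\end{maintheorem}

The parity condition is necessary by Lemma~\ref{lem:parity}. For the converse, we use the following

\begin{proposition}\label{prop:datum}
Let $m\ge1$ and $g\ge0$ be integers with $(m,g)\ne(1,0)$. Then there is a period datum for which $\B$ has genus $g$ and $\M\to\B$ has exactly $2m$ branch points.
\end{proposition}

Indeed, Theorem~\ref{thm:global} and Lemma~\ref{lem:poisson} turn such a datum into a compact Poisson threefold with exactly $2m$ zeros, all nondegenerate. For $n=2$ we take $(m,g)=(1,1)$. For $n\ge4$ we take $(m,g)=(n/2,0)$ and apply Proposition~\ref{prop:properties}. It remains to prove Proposition~\ref{prop:datum}, which we do in three steps.

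\subsection{Reflections and M\"obius involutions}

Let $\V$ be the lattice of polynomials $q=aT^2+2bT+c$ with $a,b,c\in\ZZ$, equipped with the form
\[
(q,q')=ac'+a'c-2bb'.
\]
It has signature $(1,2)$ and is isomorphic to $U\oplus\langle-2\rangle$. We embed it in $\Lambda$ using one copy of $U$ and a root of $E_8(-1)$. Its orthogonal complement $\V^\perp$ has signature $(2,17)$.

For $z\in\CC$, put $\nu(z)=(T-z)^2\in\V_\CC$. Then
\begin{align}
(q,\nu(z))=q(z) \label{eqn:eval}
\end{align}
for all $q\in\V_\CC$, and in particular $(\nu(z),\nu(z))=0$. For each integer $j$, define
\[
\delta_j=(T-3j)^2-1\in\V,\qquad \gamma_j(z)=3j+\frac1{z-3j}.
\]
The vector $\delta_j$ is a root. The map $\gamma_j$ is an involution of $\PP^1$ that fixes the two points $3j\pm1$, and exchanges the interior and exterior of the closed disc $\D_j=\{|z-3j|\le1\}$. These discs are pairwise disjoint.

\begin{lemma}\label{lem:equivariance}
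We have $r_{\delta_j}\nu(z)=-\nu(\gamma_jz)/\gamma_j'(z)$.
\end{lemma}

\begin{proof}
Translating $T$ and $z$ simultaneously, we may assume that $j=0$. By \eqref{eqn:eval},
\[
r_{\delta_0}\nu(z)=(T-z)^2+(z^2-1)(T^2-1)=(zT-1)^2=z^2\,\nu(1/z),
\]
and $\gamma_0'(z)=-z^{-2}$.
\end{proof}

\subsection{The base curve}

By the ping-pong lemma, the involutions $\gamma_j$ generate a free product of groups of order two. We may therefore define homomorphisms from this group to $\W$ and to $\{\pm1\}$ by setting $\rho(\gamma_j)=r_{\delta_j}$ and $\chi(\gamma_j)=-1$. Lemma~\ref{lem:equivariance} and the chain rule give
\begin{align}
\rho(\gamma)\nu(z)=\chi(\gamma)\,\frac{\nu(\gamma z)}{\gamma'(z)} \label{eqn:equivariance}
\end{align}
for every element $\gamma$.

Let $\Gamma$ be the subgroup generated by $\gamma_1,\ldots,\gamma_m$ and the $g$ elements
\[
\eta_i=\gamma_{m+2i}\,\gamma_{m+2i-1},\qquad 1\le i\le g.
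\]
The map $\eta_i$ takes the exterior of $\D_{m+2i-1}$ onto the interior of the disc $\D_i'=\gamma_{m+2i}(\D_{m+2i-1})\subset\D_{m+2i}$. Let $\Phi\subset\PP^1$ be the complement of the interiors of the $m+2g$ disjoint discs $\D_1,\ldots,\D_m$ and $\D_{m+2i-1},\D_i'$ for $1\le i\le g$.

By Klein's combination theorem~\cite[Chapter VII]{Maskit1988}, the translates of $\Phi$ tile a connected open set $\M\subset\PP^1$, on which $\Gamma$ acts properly discontinuously with fundamental domain $\Phi$. The quotient $\B=\M/\Gamma$ is obtained from $\Phi$ by identifying boundary points. The involution $\gamma_j$ folds the circle $\partial\D_j$ onto an interval, by the rule $3j+e^{i\vartheta}\mapsto3j+e^{-i\vartheta}$, which closes up the corresponding hole. Meanwhile, each $\eta_i$ glues two circles together to form a handle. Hence $\B$ is a compact Riemann surface of genus $g$.

The points of $\M$ with nontrivial stabilizer form exactly $2m$ orbits, represented by the points $3j\pm1$ for $1\le j\le m$. The stabilizer of $3j\pm1$ is generated by $\gamma_j$.

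\begin{lemma}\label{lem:form}
There is a holomorphic one-form $\beta=\phi(z)\,dz$ on $\M$ such that $\gamma^*\beta=\chi(\gamma)\beta$ for all $\gamma\in\Gamma$, and $\phi(3j\pm1)\ne0$ for $1\le j\le m$.
\end{lemma}

\begin{proof}
The kernel of $\chi|_\Gamma$ acts freely on $\M$. The quotient $\widetilde\B$ is a double cover of $\B$ with $2m$ ramification points, so its genus is $2g+m-1$. This is positive because $(m,g)\ne(1,0)$, and hence the holomorphic one-forms on $\widetilde\B$ have no common zero. The forms that are invariant under the covering involution vanish at every ramification point. Therefore the anti-invariant forms do not all vanish at any given ramification point, and a general one vanishes at none of them. We take $\beta$ to be its pullback to $\M$.
\end{proof}

\subsection{The period map}

\begin{proof}[Proof of Proposition~\ref{prop:datum}]
With $\beta$ as in Lemma~\ref{lem:form}, define
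\[
u(z)=\phi(z)\,\nu(z)\in\V_\CC .
\]
Since $\phi=O(z^{-2})$ at infinity, $u$ is holomorphic on all of $\M$. It satisfies $(u,u)=0$. From \eqref{eqn:equivariance} and the identity $\phi(\gamma z)\gamma'(z)=\chi(\gamma)\phi(z)$, we find that
\[
u(\gamma z)=\rho(\gamma)u(z)
\]
for all $\gamma\in\Gamma$. In particular, the continuous real function $(u,\bar u)$ descends to the compact surface $\B$, so there is a constant $R>0$ such that $|(u,\bar u)|\le R$.

Since $\V^\perp$ has signature $(2,17)$, the set
\[
\{\sigma_0\in\V^\perp_\CC \mid (\sigma_0,\sigma_0)=0,\ (\sigma_0,\bar\sigma_0)>R\}
\]
is a nonempty open subset of the smooth locus of an irreducible quadric cone. Fix a point $z_0\in\M$. For each root $\delta\notin\V_\QQ$, the equation
\begin{align}
(\sigma_0,\delta)+(u(z_0),\delta)=0 \label{eqn:avoid}
\end{align}
defines an affine hyperplane in $\V^\perp_\CC$, which meets the cone in a nowhere dense subset. We may therefore choose $\sigma_0$ in the set above so that none of the countably many equations \eqref{eqn:avoid} holds. Now put
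\[
\sigma(z)=\sigma_0+u(z).
\]
Then $(\sigma,\sigma)=0$ and $(\sigma,\bar\sigma)=(\sigma_0,\bar\sigma_0)+(u,\bar u)>0$, so $\sigma$ is a period map.

We check the three conditions of Definition~\ref{def:datum}. The first holds because $u$ is equivariant and the reflections $r_{\delta_j}$ fix $\sigma_0$. By equivariance, it is enough to check the second at the points $3j\pm1$. There the stabilizer acts through $r_{\delta_j}$, and by \eqref{eqn:eval} we have
\[
(\sigma(z),\delta_j)=\phi(z)\big((z-3j)^2-1\big),
\]
which has a simple zero by Lemma~\ref{lem:form}. For the third condition, let $\delta$ be a root. If $\delta\notin\V_\QQ$, then $(\sigma(z_0),\delta)\ne0$ by the choice of $\sigma_0$. If $\delta\in\V_\QQ$, then $\delta$ is a nonzero polynomial, and $(\sigma(z),\delta)=\phi(z)\delta(z)$ is not identically zero.
\end{proof}

\begin{example}
For $(m,g)=(2,0)$, the group $\Gamma$ is infinite dihedral, and $\M$ is the complement in $\PP^1$ of the two zeros of $z^2-9z+19$, which are exchanged by both $\gamma_1$ and $\gamma_2$. The curve $\widetilde\B$ is elliptic, and the period map is the rational function
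\[
\sigma(z)=\sigma_0+\frac{(T-z)^2}{z^2-9z+19}.
\]
The resulting threefold is simply connected and is fibred over $\PP^1$ with four nodal fibres. Its Chern numbers are $c_1c_2=48$ and $c_3=2\cdot24-4=44$, so that $c_1c_2-c_3=4$, in agreement with the number of zeros of its Poisson structure. \qed
\end{example}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Atiyah1958}
M.~F. Atiyah, \emph{On analytic surfaces with double points}, Proc. Roy. Soc. London Ser. A \textbf{247} (1958), 237--244.

\bibitem{Aza2026}
D.~M. Aza, \emph{A note on Bondal's conjecture}, arXiv:2604.07217.

\bibitem{BHPV2004}
W.~P. Barth, K.~Hulek, C.~A.~M. Peters, and A.~Van~de Ven, \emph{Compact complex surfaces}, second ed., Springer, Berlin, 2004.

\bibitem{Beauville2011}
A.~Beauville, \emph{Holomorphic symplectic geometry: a problem list}, Complex and differential geometry, Springer Proc. Math., vol.~8, Springer, Heidelberg, 2011, pp.~49--63.

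\bibitem{Bondal1993}
A.~I. Bondal, \emph{Non-commutative deformations and Poisson brackets on projective spaces}, Max-Planck-Institut f\"ur Mathematik preprint, 1993.

\bibitem{Burns1975}
D.~Burns and M.~Rapoport, \emph{On the Torelli problem for k\"ahlerian K-3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{8} (1975), 235--273.

\bibitem{Druel1999}
S.~Druel, \emph{Structures de Poisson sur les vari\'et\'es alg\'ebriques de dimension 3}, Bull. Soc. Math. France \textbf{127} (1999), 229--253.

\bibitem{DPPT2022}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet, \emph{A global Weinstein splitting theorem for holomorphic Poisson manifolds}, Geom. Topol. \textbf{26} (2022), 2831--2853.

\bibitem{DPPT2026}
S.~Druel, J.~V. Pereira, B.~Pym, and F.~Touzet, \emph{Bondal's conjecture in dimension five}, arXiv:2606.03424.

\bibitem{Greb2023}
D.~Greb and M.~Schwald, \emph{Moduli of K3 families over $\PP^1$, cycle spaces of K3 period domains, and deformations of complex-hyperk\"ahler metrics}, preprint, 2023.

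\bibitem{Gualtieri2013}
M.~Gualtieri and B.~Pym, \emph{Poisson modules and degeneracy loci}, Proc. Lond. Math. Soc. (3) \textbf{107} (2013), 627--654.

\bibitem{Huybrechts2016}
D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, Cambridge, 2016.

\bibitem{Keen1980}
L.~Keen, \emph{On hyperelliptic Schottky groups}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{5} (1980), 165--174.

\bibitem{MartinezTorres2014}
D.~Mart\'inez Torres, \emph{A Poisson manifold of strong compact type}, Indag. Math. (N.S.) \textbf{25} (2014), 1154--1159.

\bibitem{Maskit1988}
B.~Maskit, \emph{Kleinian groups}, Springer, Berlin, 1988.

\bibitem{Polishchuk1997}
A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. (New York) \textbf{84} (1997), 1413--1444.

\end{thebibliography}

\end{document}
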